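\documentclass[12pt,a4paper,oneside]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newcommand{\re}{\mathbb{R}}
\newcommand{\Td}{\mathbb{T}^d}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dt}{\Delta t}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Tau}{\mathcal{T}}
\newcommand{\os}{\mathsf{o}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tf}{\tilde f}

\newtheorem{defi}{Definition}[section]
\newtheorem{lem}[defi]{Lemma}
\newtheorem{teo}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{cor}[defi]{Corollary}
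\theoremstyle{remark}
\newtheorem{remark}[defi]{Remark}
\numberwithin{equation}{section}

\title{Error estimate for a kinetic finite-volume scheme for degenerate parabolic-hyperbolic equations with gradient and multiplicative noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We approximate anisotropic degenerate parabolic-hyperbolic equations driven by a nonlinear, space-dependent gradient noise in the sense of Stratonovich and by a Lipschitz multiplicative noise in the sense of It\^o. The scheme discretizes the kinetic function on a shape-regular simplicial mesh of the torus, in any dimension. A linear semi-implicit finite-volume step is followed, in each cell, by a monotone regression with a logarithmic barrier. For bounded solutions with initial data of bounded variation, we prove that the mean $L^1$ error is $O(h^{1/2}+(\dt|\log\dt|)^{1/6})$. The solution may be discontinuous, and no relation between $h$ and $\dt$ is required. For unbounded solutions the estimate holds with an arbitrarily small loss in the exponents. The order $1/2$ is sharp for the scheme.
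\end{abstract}

\section{Introduction}

Let $\Td=\re^d/\mathbb{Z}^d$ with $d\geq1$, and let $T>0$. On a probability space $(\Omega,\mathcal{A},\mathbb{P})$ with a complete, right-continuous filtration $(\mathcal{F}_t)_{t\geq0}$, let $B_k$, $W_k$ be finitely many independent real $(\mathcal F_t)$-Brownian motions. We consider, in $\Omega\times(0,T)\times\Td$, the problem
\begin{equation}\label{equation}
\begin{aligned}
&du+\dv_x[F(x,u)]\,dt+\sum_k\dv_x[G_k(x,u)]\circ dB_k\\
&\hspace{3cm}=\dv_x\big(A(x,u)\nabla_xu\big)\,dt+\sum_kg_k(x,u)\,dW_k,\qquad u(0)=u_0.
\end{aligned}
\end{equation}
The matrix $A=\sum_kS_k\otimes S_k$ may degenerate or vanish.

The hypotheses are best expressed in the phase space $\Td\times\re$, with variable $z=(x,\xi)$. The operators $\nabla$ and $\dv$ without subscript act on $z$. We attach to \eqref{equation}
\begin{itemize}
\item the divergence-free field $b=(\partial_\xi F,-\dv_xF)$;
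\item the \emph{noise fields} $(X_\alpha)_{\alpha\in\cN}$, which are the fields $(\partial_\xi G_k,-\dv_xG_k)$ and $(0,g_k)$, the corresponding Brownian motions being renamed $\beta_\alpha$;
\item the \emph{diffusion fields} $(X_\alpha)_{\alpha\in\cD}$, which are the finitely many fields $\sqrt2\,(S_k,0)$.
\end{itemize}
Sums over $\alpha$ with no stated range run over $\cN\cup\cD$. Our assumptions are:
\begin{itemize}
\item[$H_1$:] $u_0\in L^\infty(\Omega\times\Td)$ is $\mathcal{F}_0$-measurable.
\item[$H_2$:] The first derivatives of $F$, the fields $X_\alpha$ and the fields $c_\alpha:=(X_\alpha\cdot\nabla)X_\alpha-X_\alpha\dv X_\alpha$ are Lipschitz continuous on $\Td\times\re$.
\end{itemize}

\begin{remark}
For $X_\alpha=(0,g_k)$ one has $c_\alpha=0$, so $g_k$ only needs to be Lipschitz. The conditions on $G_k$ and $S_k$ hold if $G_k\in W^{3,\infty}$ and $S_k\in W^{2,\infty}$. They also hold if $G_k$, $S_k$ do not depend on $x$ and $G_k'$, $S_k$ are Lipschitz. The choice $F=G_k=0$, $A=I$ gives the stochastic heat equation of \cite{BNSZ}, here with periodic boundary conditions.
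\end{remark}

\subsection{Concept of solution and main result}

For a vector field $X$ we write $X\psi=X\cdot\nabla\psi$ and $X^*\psi=-\dv(\psi X)$, and we set
\[
\cL=-\tfrac12\sum_\alpha X_\alpha^*X_\alpha-b\cdot\nabla,\qquad
\cL^*=-\tfrac12\sum_\alpha X_\alpha^*X_\alpha+b\cdot\nabla .
\]
Solutions of \eqref{equation} may have shocks. We use the kinetic form of the entropy conditions \cite{LPT,CP,DV,DHV}, written with It\^o integrals.

\begin{defi}\label{solution}
Let $u\in C([0,T];L^1(\Omega\times\Td))$ be predictable, with $\sup_t\E\|u(t)\|_{L^r}^r<\infty$ for all $r<\infty$, and let $\chi=\one_{u>\xi}$. We call $u$ a kinetic solution of \eqref{equation} if there are functions $\zeta_\alpha\in L^2(\Omega\times(0,T)\times\Td)$, $\alpha\in\cD$, and a random nonnegative measure $m$ on $(0,T]\times\Td\times\re$, whose total mass $|m|$ is integrable, such that
\begin{equation}\label{dissipation}
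X_\alpha\chi=\zeta_\alpha\delta_{u=\xi}\quad(\alpha\in\cD),\qquad m\geq\tfrac12\sum_{\alpha\in\cD}\zeta_\alpha^2\,\delta_{u=\xi}
\end{equation}
a.s.\ in the sense of distributions and, for all $t\in[0,T]$ and $\varphi\in C_c^\infty(\Td\times\re)$, a.s.,
\begin{equation}\label{kinetic}
\langle\chi(t)-\one_{u_0>\xi},\varphi\rangle=\int_0^t\langle\chi,\cL^*\varphi\rangle\,ds-\sum_{\alpha\in\cN}\int_0^t\langle\chi,X_\alpha^*\varphi\rangle\,d\beta_\alpha-\int_{(0,t]\times\Td\times\re}\partial_\xi\varphi\,dm .
\end{equation}
\end{defi}

There is exactly one kinetic solution (Proposition \ref{wellposed}). The scheme of Section \ref{framework} has a mesh size $h$, a time step $\dt\leq1/e$ and a truncation level $R$ for the variable $\xi$. We put
\begin{equation}\label{defmu}
\mu=h+(\dt|\log\dt|)^{1/3},\qquad
\varpi(\eps)=\eps+\E\sup_{|y|\leq\eps}\|u_0(\cdot+y)-u_0\|_{L^1(\Td)} .
\end{equation}
Under $H_1$, $\varpi(\eps)\to0$ as $\eps\to0$.

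\begin{teo}\label{mainresult}
Assume $H_1$ and $H_2$, and let $u$ be the kinetic solution of \eqref{equation}. Let $R\geq2+\|u_0\|_\infty$ and $\mu\leq10^{-2}$, and let $(u_h^n)_{0\leq n\leq N}$ be given by the scheme \eqref{S0}--\eqref{output} on a mesh in the sense of Definition \ref{defmesh}. Then, for every $r\geq1$,
\begin{equation}\label{mainestimate}
\max_{0\leq n\leq N}\E\|u(t_n)-u_h^n\|_{L^1(\Td)}\leq CR^\gamma\,\varpi(\sqrt\mu)+C_r\,\varpi(R^{-r}).
\end{equation}
The last term can be omitted if $|u|\leq R$. The exponent $\gamma$ is universal. The constant $C$ depends only on $d$, $T$, $\|u_0\|_\infty$, the coefficients and the shape regularity of the mesh, and $C_r$ depends in addition on $r$.
\end{teo}

If $\E|u_0|_{BV}<\infty$, then $\varpi(\eps)\leq C\eps$. Keeping $R$ fixed, or taking for $R$ a small negative power of $\mu$ and then $r$ large, we obtain the following rates.

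\begin{cor}\label{rates}
Assume in addition that $\E|u_0|_{BV}<\infty$. If $u$ is bounded and $R$ is fixed and large enough, then
\[
\max_{0\leq n\leq N}\E\|u(t_n)-u_h^n\|_{L^1(\Td)}\leq C\big(h^{1/2}+(\dt|\log\dt|)^{1/6}\big).
\]
In general, for every $\iota>0$, a suitable choice of $R$ gives the bound $C_\iota(h^{1/2-\iota}+\dt^{1/6-\iota})$.
\end{cor}

The solution is bounded, for instance, when $\dv_xF$, $\dv_xG_k$ and $g_k$ vanish for large $|\xi|$.

\subsection{State of the art}

Bauzet, Nabet, Schmitz and Zimmermann \cite{BNSZ} proved, by stochastic compactness, the convergence of the two-point flux scheme for the heat equation with Lipschitz multiplicative noise. They name as further goals nonlinear operators, degenerate parabolic-hyperbolic problems, noise involving the gradient of the solution, and convergence rates. Convection was added in \cite{BSZ}, and rates for the heat equation were obtained in \cite{SZ}. Le and Zhu \cite{LZ} treat coercive Leray--Lions operators. They prove convergence with linear transport noise, and rates with Lipschitz noise. For first-order conservation laws with multiplicative noise, see \cite{BCG,DoV}.

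The well-posedness theory for nonlinear gradient noise goes back to Lions, Perthame and Souganidis \cite{LPS}. Degenerate diffusion is treated in \cite{GS,FeG,DG}. Numerical results are much scarcer. Gess, Perthame and Souganidis \cite{GPS} study a time splitting with exact transport. They obtain a rate for fluxes independent of $x$, and convergence for inhomogeneous fluxes. Friz and Gess \cite{FrG} estimate the effect of smoothing a linear transport noise in time. Hoel, Karlsen, Risebro and Storr{\o}sten \cite{HKRS} prove rates for fully discrete schemes for the one-dimensional equation $du+\partial_xG(u)\circ dB=0$. Fjordholm, Karlsen and Pang \cite{FKP} prove convergence of difference schemes for linear stochastic transport. Christiansen and Karlsen \cite{CK} construct energy-stable discontinuous Galerkin semi-discretizations for nonlinear inhomogeneous noise. We know of no earlier error estimate for a fully discrete approximation of entropy solutions when the nonlinear gradient noise depends on $x$, or when it is combined with strongly degenerate diffusion.

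For comparison, the classical estimates for deterministic monotone schemes are of order $1/2$ for conservation laws on Cartesian grids \cite{Kuz} and of order $1/4$ on unstructured meshes \cite{EGH}. With isotropic degenerate diffusion on Cartesian grids, the orders obtained in \cite{KRS1,KRS2} are $1/3$ for $d=1$ and $2/(19+d)$ in general.

\subsection{Aim of the study}

Our aim is to reach the order $1/2$ for the whole class \eqref{equation} on unstructured meshes. The obstacle is that an It\^o discretization of a gradient noise does not preserve order, so the usual discrete entropy inequalities are not available. What it does preserve is an $L^2$ balance between the quadratic variation and the It\^o correction, as stressed in \cite{FKP,CK}. We therefore apply it to the kinetic function, for which the $L^1$ distance between solutions is a squared $L^2$ distance.

For deterministic first-order equations, Brenier \cite{Bre} showed that the entropy condition can be imposed in $L^2$ as a monotonicity constraint in the kinetic variable. We start from this idea. A constraint alone does not produce the parabolic dissipation in \eqref{dissipation}, and we replace it by a logarithmic barrier weighted by the squared discrete gradient. The error is measured against the mollified exact kinetic function, in the spirit of \cite{Kuz,Per}.

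The method has a price: the unknown depends on the additional variable $\xi$. We do not treat boundary conditions, nor diffusion matrices without a Lipschitz square root, and we do not claim that the exponent $1/6$ is optimal.

\subsection{Outline}

Section \ref{framework} introduces the meshes and the scheme. Section \ref{estimates} contains the bounds on the discrete solution, translate estimates for the exact solution, and well-posedness. Section \ref{convergence} estimates the consistency error, compares the discrete and exact entropy productions, and proves Theorem \ref{mainresult}.

\section{The finite-volume framework}\label{framework}

\subsection{Truncation, meshes and notations}

Fix a smooth $\theta:\re\to[0,1]$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put $\theta_R(\xi)=\theta(\xi/R)$ and $\theta_\infty=1$. For $2+\|u_0\|_\infty\leq R\leq\infty$ and $0\leq\delta\leq1$, \emph{Problem $P(R,\delta)$} is the problem of Definition \ref{solution} in which $F$ and $X_\alpha$ are replaced by $\theta_RF$ and $\theta_RX_\alpha$, and the $d$ constant fields $\sqrt{2\delta}\,(\mathbf e_i,0)$ are added to the diffusion fields. Thus \eqref{equation} is $P(\infty,0)$. Truncation replaces $c_\alpha$ by $\theta_R^2c_\alpha$, so $H_2$ holds with constants independent of $R$ and $\delta$.

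The scheme is built on the coefficients of $P(R,0)$ with $R<\infty$, for which we keep the notations $b$, $X_\alpha$, $\cL$. It is posed on $Z=\Td\times(-3R,3R)$, and the coefficients vanish near $\partial Z$. We denote by $C$ constants as in Theorem \ref{mainresult}, and by $C_R$ constants bounded by $C$ times a universal power of $R$. We set $\dt=T/N$ and $t_n=n\dt$.

\begin{defi}\label{defmesh}
A mesh of size $h$ consists of a conforming simplicial mesh $\Tau$ of $\Td$, whose simplices $S$ have diameters $h_S\leq h$, and of the points $\xi_j=-3R+j\kappa$, $0\leq j\leq J$, where $\kappa=6R/J\leq h$. Its shape regularity is the largest ratio of $h_S$ to the inradius of $S$.
\end{defi}

No orthogonality, angle or quasi-uniformity condition is imposed.

\medskip\noindent\textbf{Notations.}
\begin{itemize}
\item $x_i$ are the vertices of $\Tau$, and $K_i$ is the barycentric dual cell of $x_i$.
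\item $L_j=(\xi_j-\kappa/2,\xi_j+\kappa/2)\cap(-3R,3R)$.
\item For $p=(i,j)$, the node is $z_p=(x_i,\xi_j)$ and the control volume is $K_p=K_i\times L_j$.
\item For $0\leq j<J$, the vertical edge $e=(i,j+\frac12)$ has midpoint $z_e=(x_i,\xi_j+\kappa/2)$.
\item $\phi_p$ is the product of the hat functions of $x_i$ and $\xi_j$. One has $\int_Z\phi_p=|K_p|$.
\item A \emph{prism} is a set $S\times(\xi_j,\xi_{j+1})$ with $S\in\Tau$.
\end{itemize}

\subsection{Discrete unknowns, norms and derivatives}

We identify a vector $(f_p)$ with the function $f=\sum_pf_p\phi_p$. The space of these functions is $V_h$, and $I_h$ is the nodal interpolation onto $V_h$. The scalar product and norm of $L^2(Z)$ are $(\cdot,\cdot)$ and $\|\cdot\|$. For nodal values $f,\psi$ and edge values $M,M'$ we set
\[
(f,\psi)_h=\sum_p|K_p|f_p\psi_p,\qquad\|f\|_h^2=(f,f)_h,\qquad[M,M']=\sum_{e=(i,j+1/2)}\kappa|K_i|M_eM'_e .
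\]
A continuous function inserted in these products is evaluated at $z_p$, respectively $z_e$. By convexity, $\|f\|\leq\|f\|_h$ and $[f,f]\leq\|f\|_h^2$ for $f\in V_h$. The vertical differences are
\[
(\nu_hf)_{i,j+1/2}=\frac{f_{i,j}-f_{i,j+1}}{\kappa},\qquad
(\partial_hM)_{i,j}=\frac{M_{i,j+1/2}-M_{i,j-1/2}}{|L_j|},
\]
with $M_{i,-1/2}=M_{i,J+1/2}=0$. They satisfy
\begin{equation}\label{sbp}
(\partial_hM,f)_h=[M,\nu_hf],\qquad[M,M]\leq(6R)^2\|\partial_hM\|_h^2 .
\end{equation}

For $\psi\in L^2(Z)$ define $P\psi\in V_h$ by $(P\psi)_p=|K_p|^{-1}\int_Z\psi\phi_p$, so that $(P\psi,f)_h=(\psi,f)$ for $f\in V_h$. The discrete derivative of $f$ along $X_\alpha$ is $PX_\alpha f$. With $w=P\psi$, expanding the squares gives
\begin{equation}\label{variance}
\|\psi\|^2-\|w\|_h^2=\int_Z\sum_p\phi_p|\psi-w_p|^2=\|\psi-w\|^2+\frac12\int_Z\sum_{p,q}\phi_p\phi_q|w_p-w_q|^2 .
\end{equation}
We set
\[
V(f)^2=\sum_\alpha\big(\|X_\alpha f\|^2-\|PX_\alpha f\|_h^2\big).
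\]
The last term of \eqref{variance} controls the oscillation of $w$ on each prism. Hence, for $w_\alpha=PX_\alpha f$,
\begin{equation}\label{Vcontrol}
\|X_\alpha f-w_\alpha\|+\|h_S\nabla_xw_\alpha\|+\kappa\|\partial_\xi w_\alpha\|\leq CV(f),\qquad\|w_\alpha\|_h\leq C_R\|\nabla f\| .
\end{equation}

\subsection{The finite-volume scheme}

With $\mu$ as in \eqref{defmu}, let
\[
a(f,\psi)=\tfrac12\sum_\alpha(X_\alpha f,X_\alpha\psi)+(b\cdot\nabla f,\psi)+\mu(\nabla f,\nabla\psi).
\]
The initial value is
\begin{equation}\label{S0}
f_p^0=\frac1{|K_p|}\int_{K_p}\one_{u_0(x)>\xi}\,dz .
\end{equation}
Given $f^n\in V_h$, we first compute $\tf^n,\hat f^n\in V_h$ by the linear steps
\begin{align}
&(\tf^n-f^n,\psi)_h+\dt\,a(\tf^n,\psi)=0\qquad\text{for all }\psi\in V_h,\label{S1}\\
&\hat f^n=\tf^n-\sum_{\alpha\in\cN}w_\alpha^n\,\Delta_n\beta_\alpha,\qquad w_\alpha^n:=PX_\alpha\tf^n\quad(\alpha\in\cN\cup\cD),\label{S2}
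\end{align}
where $\Delta_n\beta_\alpha=\beta_\alpha(t_{n+1})-\beta_\alpha(t_n)$. We then look for $f^{n+1}\in V_h$ and edge values $M^n$ such that
\begin{equation}\label{S3}
\begin{gathered}
f^{n+1}=\hat f^n+\partial_hM^n,\qquad M^n\geq0,\qquad\nu_hf^{n+1}\geq0,\\
M_e^n\,(\nu_hf^{n+1})_e=Q_e^n:=\frac{\dt}2\sum_{\alpha\in\cD}w_\alpha^n(z_e)^2\qquad\text{for every vertical edge }e .
\end{gathered}
\end{equation}
The approximate solution is the level at which $f^n$ crosses $1/2$:
\begin{equation}\label{output}
u_h^n(x)=-3R+\sum_j|L_j|\,\one_{f^n_{i,j}>1/2},\qquad x\in K_i .
\end{equation}

\begin{remark}
The linear steps have vertex-centered finite-volume form. The symmetric part of $a(f,\phi_p)$ equals $\sum_qT_{pq}(f_p-f_q)$, with transmissibilities $T_{pq}=T_{qp}$ that may have either sign. A divergence-free field $X$ contributes the centered fluxes $\sum_qc_{pq}(f_p+f_q)$, where $c_{pq}=\int_Z\phi_pX\phi_q=-c_{qp}$. If $\dt|\log\dt|\leq h^3$, the viscosity $\mu$ is of order $h$, as in the Lax--Friedrichs scheme. Step \eqref{S3} splits into one tridiagonal problem for each $K_i$. When $A=0$ it is an ordinary monotone regression.
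\end{remark}

\begin{prop}[Existence of a discrete solution]
The scheme has a unique solution. The variables $f^n$, $\tf^n$ and $w^n_\alpha$ are $\mathcal{F}_{t_n}$-measurable and square integrable.
\end{prop}

\begin{proof}
Since $\dv b=0$, we have $a(f,f)\geq0$, so \eqref{S1} is uniquely solvable. Given $\hat f$ and $Q\geq0$, the convex functional $\frac12\|f-\hat f\|_h^2-[Q,\log\nu_hf]$, in which the terms with $Q_e=0$ are omitted, attains its minimum on $\{\nu_hf\geq0\}$. By \eqref{sbp}, its optimality conditions are \eqref{S3}. Here $M_e=Q_e/(\nu_hf)_e$ if $Q_e>0$, and $M_e$ is the Lagrange multiplier of the constraint otherwise.

Let $(f,M)$ and $(f',M')$ solve \eqref{S3} with data $(\hat f,Q)$ and $(\hat f',Q')$. On each edge,
\[
(M-M')(\nu_hf-\nu_hf')=Q+Q'-M\nu_hf'-M'\nu_hf\leq(\sqrt Q-\sqrt{Q'})^2 .
\]
Therefore $\|f-f'\|_h^2\leq\|\hat f-\hat f'\|_h^2+2[(\sqrt Q-\sqrt{Q'})^2,1]$. So $f$, and by \eqref{sbp} also $M$, is a Lipschitz function of $(\hat f,\sqrt Q)$. The statement follows by induction on $n$.
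\end{proof}

\section{Stability estimates}\label{estimates}

\subsection{Bounds on the finite-volume approximations}

\begin{prop}\label{bounds}
Let
\[
\Phi_n=\|\tf^n-f^n\|_h^2+\|\partial_hM^n\|_h^2+\dt\,V(\tf^n)^2+2\mu\dt\|\nabla\tf^n\|^2 .
\]
Then
\begin{gather}
\E\|f^{n+1}\|_h^2+\E\Phi_n\leq\E\|f^n\|_h^2,\label{energy}\\
\sum_{n<N}\E[M^n,1]+\sum_{n<N}\E[M^n,M^n]\leq C_R .\label{massM}
\end{gather}
\end{prop}

\begin{proof}
Test \eqref{S1} with $\tf^n$, use the independence of the increments in \eqref{S2}, and multiply \eqref{S3} by $f^{n+1}$. This gives
\begin{align*}
\|\tf^n\|_h^2-\|f^n\|_h^2+\|\tf^n-f^n\|_h^2&=-\dt\sum_\alpha\|X_\alpha\tf^n\|^2-2\mu\dt\|\nabla\tf^n\|^2,\\
\E\|\hat f^n\|_h^2-\E\|\tf^n\|_h^2&=\dt\sum_{\alpha\in\cN}\E\|w_\alpha^n\|_h^2,\\
\|f^{n+1}\|_h^2-\|\hat f^n\|_h^2+\|\partial_hM^n\|_h^2&=2[Q^n,1]\leq\dt\sum_{\alpha\in\cD}\|w_\alpha^n\|_h^2 .
\end{align*}
The sum is \eqref{energy}. Since $\|f^0\|_h^2\leq6R$, the second bound in \eqref{massM} follows from \eqref{sbp}.

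For the first bound, use the test function $\xi\in V_h$, for which $\nu_h\xi=-1$:
\[
\sum_{n<N}\E[M^n,1]=\E(f^0-f^N,\xi)_h-\dt\sum_{n<N}\E\,a(\tf^n,\xi).
\]
We have $a(f,\xi)=-(f,\cL^*\xi)+\mu\int_Z\partial_\xi f$, so $|a(f,\xi)|\leq C_R(\|f\|+\mu\|\nabla f\|)$. We conclude with \eqref{energy} and $\|\tf^n\|_h\leq\|f^n\|_h$.
\end{proof}

\subsection{Regularization and translate estimates}

Let $\vartheta(s)$ be proportional to $\exp(-1/(1-(d+1)s^2))$ for $(d+1)s^2<1$ and zero elsewhere, with integral $1$. Let $\rho(y)=\prod_{l=1}^{d+1}\vartheta(y_l)$ and $\rho_\eps=\eps^{-d-1}\rho(\cdot/\eps)$, for $0<\eps\leq1/10$. Since $\vartheta$ is convex near the ends of its support,
\begin{equation}\label{semiconvex}
-\partial_\xi^2\rho_\eps\leq C\eps^{-2}\rho_\eps .
\end{equation}
For a kinetic solution of $P(R,\delta)$ we define, with convolutions in $z$,
\[
v=\rho_\eps*\chi,\qquad\nu=-\partial_\xi v=\rho_\eps*\delta_{u=\xi},\qquad U_\alpha=\rho_\eps*(X_\alpha\chi),\qquad D=\rho_\eps*(\cL\chi),
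\]
and $m^\eps(ds,z)=\int\rho_\eps(z-z')\,m(ds,dz')$. By \eqref{kinetic},
\begin{equation}\label{eqv}
dv=D\,dt-\sum_{\alpha\in\cN}U_\alpha\,d\beta_\alpha+\partial_\xi m^\eps(dt).
\end{equation}
The right-hand side provides a version of $v$ that is smooth in $z$ and c\`adl\`ag in $t$, and we use this version. By right continuity, $0\leq v\leq1$ and $\nu\geq0$ at all times. Put $\mathfrak n=\frac12\sum_{\alpha\in\cD}\rho_\eps*(\zeta_\alpha^2\delta_{u=\xi})$. Then \eqref{dissipation} and the Cauchy--Schwarz inequality give
\begin{equation}\label{CS}
m^\eps(ds,z)\geq\mathfrak n(s,z)\,ds,\qquad\sum_{\alpha\in\cD}U_\alpha^2\leq2\,\mathfrak n\,\nu .
\end{equation}

All error terms will be controlled by the local oscillation
\[
\os(t,z)=\eps^{-d-1}\int_{|y|\leq5\eps}|\chi(t,z+y)-\chi(t,z)|\,dy .
\]
It satisfies $0\leq\os\leq C$, hence $\|\os\|_{L^2}^2\leq C\|\os\|_{L^1}$. The operators $\nabla$, $X_\alpha$ and $\cL$ annihilate constants. We may therefore subtract the constant $\chi(z)$ from $\chi$ and move these operators onto the kernel. For $|z'-z|\leq2\eps$ and $0\leq j\leq2$ this yields
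\begin{equation}\label{pointwise}
\begin{aligned}
|v(z')-\chi(z)|&\leq C\os(z),&|\nabla^{j+1}v(z')|&\leq C\eps^{-j-1}\os(z),\\
|\nabla^jU_\alpha(z')|&\leq C(1+|\xi|)\eps^{-j-1}\os(z),\quad&|\nabla^jD(z')|&\leq C(1+|\xi|)^2\eps^{-j-2}\os(z).
\end{aligned}
\end{equation}

The next lemma expresses the cancellation between the noise and its It\^o correction. Related computations appear in \cite{DG}.

\begin{lem}\label{kernel}
Let $(b,X_\alpha)$ and $(b',X'_\alpha)$ be two families of fields satisfying $H_2$, with $b$ and $b'$ divergence-free. Unprimed objects act on $z$, or are evaluated at $z$, and primed objects on $z'$. For a smooth function $\varrho$ put
\[
\cK(z,z')=\Big(\cL^*+\cL'^*+\sum_\alpha X_\alpha^*X_\alpha'^*\Big)\varrho(z-z').
\]
Then, with $\varrho$ and its derivatives evaluated at $z-z'$,
\begin{align*}
\cK={}&(b-b')\cdot\nabla\varrho+\sum_\alpha\Big\{\tfrac12(X_\alpha-X'_\alpha)^{\otimes2}:\nabla^2\varrho+\dv X_\alpha\,\dv X'_\alpha\,\varrho\\
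&\qquad+\big[\tfrac12(c_\alpha-c'_\alpha)+(\dv X_\alpha+\dv X'_\alpha)(X_\alpha-X'_\alpha)\big]\cdot\nabla\varrho\Big\}.
\end{align*}
In particular, if the two families coincide and $|\nabla^j\varrho(y)|\leq C\eps^{-d-1-j}\one_{|y|\leq2\eps}$ for $j\leq2$, then $|\cK|\leq C\eps^{-d-1}\one_{|z-z'|\leq2\eps}$.
\end{lem}

\begin{proof}
Drop the index $\alpha$. Since $\dv(X\otimes X)=c+2X\dv X$,
\begin{align*}
-\tfrac12X^*X\varrho&=\tfrac12X\otimes X:\nabla^2\varrho+(\tfrac12c+X\dv X)\cdot\nabla\varrho,\\
-\tfrac12X'^*X'\varrho&=\tfrac12X'\otimes X':\nabla^2\varrho-(\tfrac12c'+X'\dv X')\cdot\nabla\varrho,\\
X^*X'^*\varrho&=-X\otimes X':\nabla^2\varrho+(X\dv X'-X'\dv X)\cdot\nabla\varrho+\dv X\dv X'\,\varrho .
\end{align*}
Adding these lines gives the formula. The bound follows from $H_2$.
\end{proof}

\begin{prop}\label{translate}
For $i=1,2$, let $u_i$ be a kinetic solution of $P(R_i,\delta_i)$ with datum $u_0$. For all $t\in[0,T]$, $\eps\leq1/10$ and $r\geq1$,
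\begin{gather}
\E\|\os_i(t)\|_{L^1}\leq C\varpi(\eps),\label{oscbound}\\
\E\|u_1(t)-u_2(t)\|_{L^1}\leq C\varpi(\eps)+C_r\eps^{-2}\big(|\delta_1-\delta_2|+\one_{R_1\neq R_2}\min(R_1,R_2)^{-r}\big),\label{compare}
\end{gather}
where $C_r$ also depends on bounds for the moments of $u_1$ and $u_2$.
\end{prop}

\begin{proof}
We double the variables as in \cite{CP,DV}. With $\varrho=\rho_\eps*\rho_\eps$, let
\[
\cJ(t)=\int v_1(1-v_2)\,dz=\iint\varrho(z-z')\chi_1(z)(1-\chi_2(z'))\,dz\,dz' .
\]
Apply It\^o's product rule to $v_1(1-v_2)$ at fixed $z$, integrate against $\theta_L(\xi)$, take expectations and let $L\to\infty$. The terms containing $\theta_L'$ are $O(\E(|m_1|+|m_2|)/L)$. The terms containing $D$ or $U_\alpha$ converge by \eqref{pointwise} and the moment bounds. After an integration by parts in $\xi$, the measures contribute
\[
-\nu_2(s-)\,m_1^\eps(ds)-\nu_1(s)\,m_2^\eps(ds)\leq-2\sqrt{\mathfrak n_1\nu_1\mathfrak n_2\nu_2}\,ds\leq-\sum_{\alpha\in\cD}U_{1,\alpha}U_{2,\alpha}\,ds,
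\]
by \eqref{CS}. The covariation contributes the same sum over $\cN$. Hence
\begin{equation}\label{doubling}
\begin{aligned}
\E\cJ(t)-\E\cJ(0)&\leq\E\int_0^t\!\!\int\Big(D_1(1-v_2)-v_1D_2-\sum_\alpha U_{1,\alpha}U_{2,\alpha}\Big)dz\,ds\\
&=\E\int_0^t\!\!\iint\cK(z,z')\,\chi_1(z)(1-\chi_2(z'))\,dz\,dz'\,ds .
\end{aligned}
\end{equation}
Here $\cK$ is the kernel of Lemma \ref{kernel} for the two problems. Moreover $\E\cJ(0)\leq C\varpi(\eps)$.

First take the same solution and the same problem twice, and let $\Theta(y)=\|\chi(\cdot+y)-\chi\|_{L^1}$. Then $\cJ=\frac12\int\varrho\,\Theta$. Since $\Theta$ is subadditive and $\rho*\rho$ is positive near $0$, we have $\|\os\|_{L^1}\leq C\cJ$. By Lemma \ref{kernel}, the double integral in \eqref{doubling} is at most $C\|\os\|_{L^1}$. Gronwall's lemma gives \eqref{oscbound}.

In general, $\cJ$ differs from $\|(u_1-u_2)^+\|_{L^1}$ by at most $C\|\os_2\|_{L^1}$. With $R=\min(R_1,R_2)$, Lemma \ref{kernel} gives
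\[
|\cK|\leq C\eps^{-d-1}\one_{|z-z'|\leq2\eps}\Big(1+\eps^{-2}|\delta_1-\delta_2|+\eps^{-2}\one_{R_1\neq R_2}\,\xi^2\one_{|\xi|>R}\Big).
\]
The first term contributes at most $C\|(u_1-u_2)^+\|_{L^1}+C\|\os_2\|_{L^1}$ to the double integral. The product $\chi_1(z)(1-\chi_2(z'))$ vanishes unless $u_2(x')-2\eps\leq\xi<u_1(x)$. By the moment bounds, the expected contribution of the two other terms is thus at most the last term of \eqref{compare}. We apply Gronwall's lemma, and then exchange $u_1$ and $u_2$.
\end{proof}

\subsection{Well-posedness and truncation error}

The results of \cite{LPS,GS,FeG,DG,DHV} are stated under other hypotheses than $H_2$, so we include the argument.

\begin{prop}\label{wellposed}
For $2+\|u_0\|_\infty\leq R\leq\infty$, Problem $P(R,0)$ has a unique kinetic solution $u^R$, and $\E|m|\leq C$. If $R<\infty$, then $|u^R|\leq2R$ and $m$ is supported in $\{|\xi|\leq2R\}$. With $u=u^\infty$,
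\begin{equation}\label{truncation}
\sup_t\E\|u(t)-u^R(t)\|_{L^1}\leq C_r\varpi(R^{-r})\qquad\text{for all }r\geq1,
\end{equation}
and $u=u^R$ if $|u|\leq R$.
\end{prop}

\begin{proof}
Uniqueness for each $P(R,\delta)$ follows by letting $\eps\to0$ in \eqref{compare}.

\emph{The viscous problem.} Let $R<\infty$ and $\delta>0$. Write $X_\alpha=(X_\alpha^x,X_\alpha^\xi)$ for the fields of $P(R,\delta)$, put $\zeta_\alpha=X_\alpha^x(x,u)\cdot\nabla_xu-X_\alpha^\xi(x,u)$, and consider
\begin{equation}\label{viscous}
du=\dv_x\Big(\tfrac12\sum_\alpha X_\alpha^x(x,u)\zeta_\alpha-(\theta_RF)(x,u)\Big)dt-\sum_{\alpha\in\cN}\zeta_\alpha\,d\beta_\alpha .
\end{equation}
The coefficients are bounded and continuous. The drift of $\|u\|_{L^2}^2$ is at most $-\delta\|\nabla_xu\|^2_{L^2}$ plus a constant. The equation is affine in $\nabla_xu$. For a smooth $\varphi(x)$, the quantity
\[
\int\varphi\,X_\alpha^x(x,u)\cdot\nabla_xu\,dx=-\iint_0^{u(x)}\dv_x(\varphi X_\alpha^x)\,d\xi\,dx
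\]
is continuous in $u\in L^2$. The Galerkin and compactness method of \cite{FG} therefore gives a martingale solution in $L^2(\Omega;C([0,T];L^2)\cap L^2(0,T;H^1))$.

We use It\^o's formula for such solutions \cite[Proposition A.1]{DHV}. Applied to a convex function that vanishes exactly on $[-2R,2R]$, it gives $|u|\leq2R$. Applied to $\iint^{u(x)}\varphi(x,\xi)\,d\xi\,dx$, it gives \eqref{kinetic} with $m=\frac12\sum_{\alpha\in\cD}\zeta_\alpha^2\delta_{u=\xi}$. So every solution of \eqref{viscous} is a kinetic solution of $P(R,\delta)$, and pathwise uniqueness holds. By the Gy\"ongy--Krylov argument \cite{GK}, there is a solution $u^{R,\delta}$ on the given stochastic basis.

\emph{Uniform bounds.} Take $\varphi=\eta'(\xi)$ in \eqref{kinetic}, where $\eta=(1+\xi^2)^{r/2}$ and $r\geq2$. Then $|\cL^*\varphi|+|X_\alpha^*\varphi|\leq C_r(1+|\xi|)^{r-1}$. Both $\cL^*\varphi$ and $X_\alpha^*\varphi$ are divergences of compactly supported fields, so their integrals over $\{\xi<0\}$ are bounded by $C_r$. Hence $|\langle\chi,\cL^*\varphi\rangle|+|\langle\chi,X^*_\alpha\varphi\rangle|\leq C_r\int\eta(u)\,dx$. Gronwall's lemma bounds all moments of $u^{R,\delta}$, uniformly in $R$ and $\delta$. The identity with $r=2$ then gives $\E|m|^2\leq C$. If the $\xi$-components of $b$ and $X_\alpha$ vanish for $|\xi|\geq R_0\geq\|u_0\|_\infty$, a convex $\eta$ that vanishes exactly on $[-R_0,R_0]$ gives in the same way $|u^{R,\delta}|\leq R_0$.

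\emph{Passage to the limit.} By \eqref{compare}, $u^{R,\delta}$ is a Cauchy family in $C([0,T];L^1(\Omega\times\Td))$ as $\delta\to0$, with $R$ either fixed or tending to infinity. Along a subsequence, the $\zeta_\alpha$, $\alpha\in\cD$, converge weakly in $L^2$, and the measures converge weakly-$*$ in the dual of $L^2(\Omega;C_0([0,T]\times\Td\times\re))$. The identity in \eqref{dissipation} passes to the limit by weak-strong convergence, and the inequality by lower semicontinuity. Equation \eqref{kinetic} passes to the limit for almost every $t$ and for $t=T$, with $[0,t]$ in place of $(0,t]$. It then holds for all $t$ by right continuity, and the case $t=0$ shows that $m$ does not charge $\{t=0\}$.

Estimate \eqref{truncation} is \eqref{compare} with $\eps=R^{-r}$ and exponent $3r$, where we may assume $r\geq4$. Finally, if $|u|\leq R$, then $\nabla\chi$ is supported in $\{\theta_R=1\}$, so $u$ also solves $P(R,0)$.
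\end{proof}

\section{Convergence of the finite-volume scheme}\label{convergence}

From now on $\chi$, $m$, $v$, $U_\alpha$, $D$ and $\os$ refer to $u^R$, and $\eps=\sqrt\mu$. Thus
\begin{equation}\label{scales}
\mu=\eps^2,\qquad h\leq\eps^2,\qquad\dt\leq\dt|\log\dt|\leq\eps^6 .
\end{equation}
We abbreviate $\varpi=\varpi(\eps)$. The functions $\os$, $U_\alpha$, $D$ and $m^\eps$ vanish for $|\xi|\geq2R+1$.

A bar denotes the vertical average $\bar\psi(x,\xi)=\kappa^{-1}\int_{-\kappa/2}^{\kappa/2}\psi(x,\xi+s)\,ds$. It is introduced because $\partial_\xi\bar\psi=\partial_h\psi$ at the nodes, for $\psi$ vanishing near $\partial Z$. The functions $\bar v$, $\bar U_\alpha$ and $\bar D$ are regularizations with the kernel $\bar\rho_\eps$, and they also satisfy \eqref{pointwise}.

\subsection{Consistency estimates}

For $f\in V_h$ and $w_\alpha=PX_\alpha f$, define at each time the residual
\begin{equation}\label{residual}
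\cR(f)=-a(f,I_h\bar v)+(f,\bar D)_h+\sum_{\alpha\in\cN}(w_\alpha,\bar U_\alpha)_h+\sum_{\alpha\in\cD}[w_\alpha,U_\alpha].
\end{equation}

\begin{lem}\label{consistency}
For every $f\in V_h$,
\[
|\cR(f)|\leq C_R\int_Z|f|\,\os\,dz+C_R\big(\eps\|\nabla f\|+V(f)\big)\|\os\| .
\]
\end{lem}

\begin{proof}
Let $U_\alpha^\sharp(x,\xi)$ be the mean of the two values $U_\alpha(x,\xi\pm\kappa/2)$. As $w_\alpha$ is affine on each vertical edge, $[w_\alpha,U_\alpha]=(w_\alpha,U_\alpha^\sharp)_h$. Also $(w_\alpha,\psi)_h=(X_\alpha f,I_h\psi)$ for every continuous $\psi$. Hence $\cR(f)=T_0+\dots+T_4$, with
\begin{align*}
T_0&=\Big(f,\cL^*\bar v+\bar D+\sum_\alpha X_\alpha^*\bar U_\alpha\Big),\\
T_1&=-\mu(\nabla f,\nabla I_h\bar v)-(b\cdot\nabla f,I_h\bar v-\bar v),\\
T_2&=\sum_{\alpha\in\cN}(X_\alpha f,I_h\bar U_\alpha-\bar U_\alpha)+\sum_{\alpha\in\cD}(X_\alpha f,I_hU_\alpha^\sharp-\bar U_\alpha),\\
T_3&=(f,\bar D)_h-(f,\bar D),\\
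T_4&=-\tfrac12\sum_\alpha\big(X_\alpha f,X_\alpha(I_h\bar v-\bar v)\big).
\end{align*}

The function paired with $f$ in $T_0$ is $\int\cK(z,z')\chi(z')\,dz'$, where $\cK$ is the kernel of Lemma \ref{kernel} for $\varrho=\bar\rho_\eps$. It vanishes if $\chi$ is constant, so $\chi(z')$ may be replaced by $\chi(z')-\chi(z)$. Thus $|T_0|\leq C\int|f|\os$.

By \eqref{pointwise}, \eqref{scales} and Taylor's formula on each prism,
\[
\mu|\nabla I_h\bar v|+|I_h\bar v-\bar v|\leq C\eps\os,\qquad
|I_h\bar U_\alpha-\bar U_\alpha|+|I_hU_\alpha^\sharp-\bar U_\alpha|\leq C_Rh^2\eps^{-3}\os\leq C_R\eps\os .
\]
So $|T_1|+|T_2|\leq C_R\eps\|\nabla f\|\|\os\|$.

For the quadrature error we write
\[
T_3=(f,I_h\bar D-\bar D)+\sum_p\int_Z\phi_p\,(f_p-f)\big(\bar D(z_p)-\bar D\big)\,dz .
\]
On a prism with vertex $z_p$, the $L^2$ norm of $f_p-f$ is at most $Ch$ times that of $\nabla f$. Therefore
\[
|T_3|\leq C_Rh^2\eps^{-4}\int_Z|f|\os+C_Rh^2\eps^{-3}\|\nabla f\|\|\os\|,
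\]
which has the required form by \eqref{scales}.

A direct estimate of $T_4$ would only be of first order in $h$, and it is here that $V(f)$ is needed. Write $I_h=I_xI_\xi$ as the product of the interpolations in $x$ and in $\xi$. Then $I_h\bar v-\bar v=r_1+r_2$, with $r_1=(I_x-1)I_\xi\bar v$ and $r_2=(I_\xi-1)\bar v$. Both functions are continuous. On each prism,
\begin{gather*}
|r_1|+h_S|\nabla_xr_1|\leq Ch_S^2\eps^{-2}\os,\qquad|r_2|+\kappa|\partial_\xi r_2|\leq C\kappa^2\eps^{-2}\os,\\
|\partial_\xi r_1|+|\nabla_xr_2|\leq Ch^2\eps^{-3}\os .
\end{gather*}
The two derivatives in the last line contribute at most $C_R\eps\|\nabla f\|\|\os\|$ to $T_4$. There remains $(X_\alpha f,X_\alpha^x\cdot\nabla_xr_1+X_\alpha^\xi\partial_\xi r_2)$. By \eqref{Vcontrol}, replacing $X_\alpha f$ by $w_\alpha$ in this term costs at most $C_Rh\eps^{-2}V(f)\|\os\|$. After this replacement we can integrate by parts, and \eqref{Vcontrol} gives
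\[
\big|(\dv_x(w_\alpha X_\alpha^x),r_1)\big|+\big|(\partial_\xi(w_\alpha X_\alpha^\xi),r_2)\big|\leq C_R\big(h\eps^{-2}V(f)+h^2\eps^{-2}\|\nabla f\|\big)\|\os\| .
\]
Since $h\leq\eps^2$, the lemma follows.
\end{proof}

Now fix $n$. For $s\in[t_n,t_{n+1}]$, equation \eqref{eqv} reads
\begin{equation}\label{increment}
v(s)=v(t_n)+Y(s)+\partial_\xi\Gamma(s),
\end{equation}
where
\[
Y(s)=\int_{t_n}^sD\,dt-\sum_{\alpha\in\cN}\int_{t_n}^sU_\alpha\,d\beta_\alpha,\qquad\Gamma(s,z)=m^\eps((t_n,s],z)\geq0 .
\]
We denote by $m_n$ the mass of $m$ in the time interval $(t_n,t_{n+1}]$.

\begin{lem}\label{timetranslate}
For $s\in[t_n,t_{n+1}]$,
\[
\E\|I_h(\bar v(s)-\bar v(t_n))\|_{H^1(Z)}^2\leq C_R\big(\eps^{-4}\dt\,\varpi+\eps^{-3}\E m_n\big).
\]
\end{lem}

\begin{proof}
If $y=y_1+y_2$ and $|y|\leq L$, then $|y|^2\leq|y_1|^2+2L|y_2|$. We apply this pointwise with $y_1=\nabla I_h\bar Y(s)$, $y_2=\nabla I_h\partial_\xi\bar\Gamma(s)$ and $L=C/\eps$. It\^o's isometry, \eqref{pointwise} and \eqref{oscbound} give
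\[
\E\|y_1\|^2\leq C_R(\dt\,\eps^{-4}+\dt^2\eps^{-6})\varpi\leq C_R\eps^{-4}\dt\,\varpi .
\]
Next, $|y_2(z)|$ is at most $C\eps^{-d-3}$ times the mass of $m$ in $(t_n,t_{n+1}]\times\{|z'-z|\leq3\eps\}$. Thus $\|y_2\|_{L^1}\leq C\eps^{-2}m_n$, and the gradient is bounded as claimed. The same argument without $\nabla$ bounds the $L^2$ norm.
\end{proof}

\subsection{Comparison of the entropy productions}

The scheme produces entropy once per step, whereas $m$ acts throughout the step and has no known regularity in time. The next lemma overcomes this with the one-sided bound \eqref{semiconvex}. Put
\[
\hat v^n=\bar v(t_n)+\bar Y(t_{n+1}),\qquad\Gamma^n=\Gamma(t_{n+1}),
\]
so that $\bar v(t_{n+1})=\hat v^n+\partial_h\Gamma^n$ at the nodes.

\begin{lem}\label{entropy}
There are random edge values $\eta^n\geq0$ such that
\begin{gather}
[\Gamma^n,\nu_hf^{n+1}]+[M^n,\nu_h\hat v^n]\geq\int_{t_n}^{t_{n+1}}\sum_{\alpha\in\cD}[w_\alpha^n,U_\alpha(s)]\,ds-[M^n,\eta^n],\label{entropyineq}\\
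\sum_{n<N}\E[M^n,\eta^n]\leq C_R\,\eps .\label{etabound}
\end{gather}
\end{lem}

\begin{proof}
Fix an edge $e$. All quantities are evaluated at $z_e$ or on $e$. Let
\[
\mathbf U=\Big(\int_{t_n}^{t_{n+1}}U_\alpha\,ds\Big)_{\alpha\in\cD},\qquad\mathbf w=(w_\alpha^n)_{\alpha\in\cD},\qquad\lambda=\sup_{t_n\leq s\leq t_{n+1}}|\partial_\xi Y(s)| .
\]
Set $\eta^n=2C_*\eps+\lambda+|\nu_h\bar Y(t_{n+1})|$, where $C_*$ is a sufficiently large constant of type $C_R$. The number $\nu_h\bar v(t_n)$ is a symmetric vertical average of $\nu(t_n)$ around $z_e$. It therefore differs from $\nu(t_n)$ by at most $C\kappa^2\eps^{-3}\leq C\eps$, and
\begin{equation}\label{lower}
\nu_h\hat v^n+\eta^n\geq\nu(t_n)+\lambda+C_*\eps\geq C_*\eps .
\end{equation}
We claim that
\begin{equation}\label{claim}
|\mathbf U|^2\leq2\dt\,\Gamma^n\,(\nu_h\hat v^n+\eta^n).
\end{equation}
If $\Gamma^n>\eps^3$, then $|\mathbf U|^2\leq C_R\dt^2\eps^{-2}\leq C_R\dt\,\Gamma^n\eps$ by \eqref{pointwise} and \eqref{scales}, and \eqref{claim} follows from \eqref{lower}. If $\Gamma^n\leq\eps^3$, then \eqref{increment} and \eqref{semiconvex} give, for all $s\in[t_n,t_{n+1}]$,
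\[
\nu(s)=\nu(t_n)-\partial_\xi Y(s)-\partial_\xi^2\Gamma(s)\leq\nu(t_n)+\lambda+C\eps^{-2}\Gamma^n\leq\nu_h\hat v^n+\eta^n .
\]
By \eqref{CS} and the Cauchy--Schwarz inequality, $|\mathbf U|^2\leq2\Gamma^n\int_{t_n}^{t_{n+1}}\nu(s)\,ds$. So \eqref{claim} holds in this case too.

The arithmetic-geometric mean inequality, \eqref{S3} and \eqref{claim} now yield
\[
\Gamma^n\,\nu_hf^{n+1}+M^n(\nu_h\hat v^n+\eta^n)\geq2\Big(\frac{\dt}2|\mathbf w|^2\,\frac{|\mathbf U|^2}{2\dt}\Big)^{1/2}\geq\mathbf w\cdot\mathbf U .
\]
Summing over the edges gives \eqref{entropyineq}.

Each of the processes $\partial_\xi Y$ and $\nu_h\bar Y$ is the sum of a drift bounded by $C_R\dt\,\eps^{-3}\leq C_R\eps$ and of a continuous martingale with quadratic variation at most $\sigma^2:=C_R\dt\,\eps^{-4}$. The supremum $\Sigma$ of the modulus of such a martingale satisfies $\mathbb P(\Sigma>y)\leq2e^{-y^2/2\sigma^2}$. Let $y_0=2\sigma|\log\dt|^{1/2}$. Then $y_0\leq C_R\eps$ by \eqref{scales}, and $\E((\Sigma-y_0)^+)^2\leq4\sigma^2\dt^2$. Hence $\eta^n\leq C_R\eps+\tilde\eta^n$, where $\E(\tilde\eta_e^n)^2\leq C_R\eps^2\dt^2$ for every $e$. Therefore
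\[
\sum_n\E[M^n,\eta^n]\leq C_R\eps\sum_n\E[M^n,1]+\Big(\sum_n\E[M^n,M^n]\Big)^{1/2}\Big(\sum_n\E[\tilde\eta^n,\tilde\eta^n]\Big)^{1/2},
\]
and \eqref{etabound} follows from \eqref{massM}.
\end{proof}

\subsection{The error estimate}

\begin{proof}[Proof of Theorem \ref{mainresult}]
Write $v^n=I_h\bar v(t_n)$, which takes its values in $[0,1]$, and define
\[
\cE^n=\|f^n\|_h^2-2(f^n,v^n)_h+(v^n,1)_h=\|f^n-v^n\|_h^2+(v^n,1-v^n)_h .
\]
We estimate the increments of the three terms in the first expression. That of $\|f^n\|_h^2$ is given by \eqref{energy}. Since $(\partial_h\Gamma^n,1)_h=0$ and $\cR(1)=(1,\bar D)_h$, Lemma \ref{consistency} and \eqref{oscbound} give
\begin{equation}\label{massv}
\E(v^{n+1}-v^n,1)_h\leq C_R\dt\,\varpi .
\end{equation}

\emph{Step 1: the mixed term.} By \eqref{S3} and \eqref{sbp},
\[
(f^{n+1},v^{n+1})_h=(\hat f^n,\hat v^n)_h+[M^n,\nu_h\hat v^n]+[\Gamma^n,\nu_hf^{n+1}] .
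\]
The variables $\tf^n$, $w_\alpha^n$ and $v^n$ are $\mathcal{F}_{t_n}$-measurable. Thus \eqref{S1}, \eqref{S2} and It\^o's isometry give
\begin{align*}
\E(\hat f^n,\hat v^n)_h={}&\E(f^n,v^n)_h-\dt\,\E\,a(\tf^n,v^n)\\
&+\E\int_{t_n}^{t_{n+1}}\Big((\tf^n,\bar D)_h+\sum_{\alpha\in\cN}(w_\alpha^n,\bar U_\alpha)_h\Big)ds-A_n,
\end{align*}
where
\[
A_n=\E\Big(\sum_{\alpha\in\cN}w_\alpha^n\Delta_n\beta_\alpha,\int_{t_n}^{t_{n+1}}\bar D\,ds\Big)_h .
\]
Let also
\[
A_n'=\E\int_{t_n}^{t_{n+1}}a\big(\tf^n,I_h\bar v(s)-v^n\big)\,ds .
\]
With Lemma \ref{entropy} and the definition \eqref{residual}, we arrive at
\begin{equation}\label{mixed}
\E(f^{n+1},v^{n+1})_h-\E(f^n,v^n)_h\geq\E\int_{t_n}^{t_{n+1}}\cR(\tf^n)\,ds-|A_n|-|A_n'|-\E[M^n,\eta^n].
\end{equation}

\emph{Step 2: absorption by the numerical dissipation.} By \eqref{Vcontrol}, \eqref{pointwise}, \eqref{oscbound} and \eqref{scales},
\[
2|A_n|\leq C_R\big(\dt\,\E\|\nabla\tf^n\|^2\big)^{1/2}\big(\dt^2\eps^{-4}\varpi\big)^{1/2}\leq\frac\mu2\dt\,\E\|\nabla\tf^n\|^2+C_R\dt\,\varpi .
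\]
Since $|a(f,\psi)|\leq C_R\|\nabla f\|\|\psi\|_{H^1}$, Lemma \ref{timetranslate} and \eqref{scales} give
\begin{align*}
2|A_n'|&\leq\frac\mu2\dt\,\E\|\nabla\tf^n\|^2+C_R\eps^{-2}\dt\big(\eps^{-4}\dt\,\varpi+\eps^{-3}\E m_n\big)\\
&\leq\frac\mu2\dt\,\E\|\nabla\tf^n\|^2+C_R\big(\dt\,\varpi+\eps\,\E m_n\big).
\end{align*}
Finally, $0\leq v^n\leq1$ implies
\[
\int_Z|\tf^n|\,\os\leq\big(\|\tf^n-f^n\|_h+\sqrt{\cE^n}\big)\|\os\|+\|\os\|_{L^1}.
\]
Lemma \ref{consistency} and Young's inequality therefore yield
\[
2|\cR(\tf^n)|\leq\cE^n+\|\tf^n-f^n\|_h^2+\mu\|\nabla\tf^n\|^2+V(\tf^n)^2+C_R\|\os\|_{L^1}.
\]
We now add \eqref{energy}, \eqref{massv} and $-2$ times \eqref{mixed}. All terms containing $\tf^n$ are absorbed by $\E\Phi_n$, and we are left with
\begin{equation}\label{recursion}
\E\cE^{n+1}\leq(1+\dt)\,\E\cE^n+C_R\big(\dt\,\varpi+\eps\,\E m_n\big)+2\E[M^n,\eta^n].
\end{equation}

\emph{Step 3: conclusion.} By \eqref{S0} and \eqref{pointwise},
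\[
\cE^0\leq2\sum_p\int_{K_p}|\chi(0)-v_p^0|\,dz\leq C\|\os(0)\|_{L^1}.
\]
We have $\sum_n\E m_n\leq C$ by Proposition \ref{wellposed}, and $\eps\leq\varpi$. The factor $1+\dt$ in \eqref{recursion} does not depend on $R$. So \eqref{etabound} and the discrete Gronwall lemma give
\[
\max_{n\leq N}\E\cE^n\leq C_R\,\varpi .
\]
Since $f^n_{i,j}$ is nonincreasing in $j$, the function $\one_{u_h^n>\xi}$ equals $\one_{f_p^n>1/2}$ on $K_p$. Wherever it differs from $\chi(t_n)$, we have $|f_p^n-\chi(t_n)|\geq\frac12$. Hence, by \eqref{pointwise},
\[
\|u_h^n-u^R(t_n)\|_{L^1(\Td)}\leq4\sum_p\int_{K_p}|f_p^n-\chi(t_n)|^2\,dz\leq8\,\cE^n+C\|\os(t_n)\|_{L^1}.
\]
Thus $\E\|u_h^n-u^R(t_n)\|_{L^1}\leq C_R\,\varpi(\sqrt\mu)$. Proposition \ref{wellposed} bounds $u-u^R$ and completes the proof.
\end{proof}

\begin{remark}[Sharpness in $h$]
Take $d=1$, all coefficients zero, $R=3$, a uniform mesh with $h_S=\kappa=h$, and $u_0=\one_{[0,\ell]}$, so that $u=u_0$. Step \eqref{S1} is then given by an $M$-matrix and step \eqref{S3} is a monotone regression, so both preserve order. It follows that $f^n\leq H^n(\xi)+E^n(x)$, where $H^n$ and $E^n$ solve the one-dimensional implicit heat scheme with viscosity $\mu$, starting from the cell averages of $\one_{\xi<0}$ and $u_0$. Indeed, $H^n+E^n$ solves \eqref{S1} and is nonincreasing in $\xi$. Chebyshev's inequality gives $H^N\leq C\mu$ for $\xi\geq1/4$. The discrete Fourier transform gives $E^N\leq\ell\sum_{k\in\mathbb Z}(1+16T\mu k^2)^{-1}\leq C\ell/\sqrt\mu$. For $\ell=c\sqrt\mu$, with $c$ and $\mu$ small, we obtain $u_h^N\leq1/2$, so the error is at least $c\sqrt h/2$. The exponent $1/2$ in Corollary \ref{rates} therefore cannot be improved for this scheme, uniformly over bounded subsets of $BV\cap L^\infty$.
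\end{remark}

\end{document}
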